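# A short proof of Fillastre's theorem on convex Fuchsian polyhedra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fillastre proved that every hyperbolic metric with cone angles less than $2\pi$ on a closed surface of genus at least two is realised by a unique convex Fuchsian polyhedron. We give a short elementary proof. The unknown is the hyperbolic sine of the height above the invariant plane. A maximal subsolution is a solution, and two solutions agree by a maximum principle for their ratio. Both steps follow from one lemma on convex corners in Euclidean space.

## 1. Introduction

Let $(S,g)$ be a closed orientable surface of genus at least $2$ with a hyperbolic metric having a finite set $V$ of cone points, of angles $\Theta_v\in(0,2\pi)$.

A *convex Fuchsian polyhedron* is a pair $(P,F)$ of the following kind. The group $F$ is a discrete group of orientation-preserving isometries of $\mathbb H^3$ that preserves a plane and acts on it freely and cocompactly. The surface $P$ is connected, and it bounds an $F$-invariant closed convex set that is locally an intersection of finitely many half-spaces. A *realisation* of $S$ is such a pair together with an isometry $S\to P/F$.

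**Theorem** (Fillastre [F]). *The surface $S$ has a realisation. Any two realisations $(P_1,F_1)$ and $(P_2,F_2)$ differ by an isometry of $\mathbb H^3$ that takes $P_1$ to $P_2$, conjugates $F_1$ to $F_2$, and respects the identifications with $S$.*

### Previous work

The theorem is the higher-genus analogue of Alexandrov's theorem for the sphere [A]. Two methods have been used for such results.

Fillastre uses the continuity method. His proof needs an infinitesimal rigidity theorem, obtained from the Pogorelov map and estimates at infinity. It also needs Teichmüller theory, the McOwen–Troyanov uniformisation theorem, and a properness argument. Prosanov [P3] extended this method to general compact hyperbolic 3-manifolds, using the rigidity theory of cone-manifolds.

The second method fixes the metric and varies the heights of the vertices. Volkov [V] constructed Euclidean convex caps by maximising the sum of the heights. Later work obtains uniqueness as well, by using the discrete Hilbert–Einstein functional instead. This was done by Izmestiev [I] for caps, by Fillastre and Izmestiev [FI] for tori, and by Prosanov [P1] for ideal Fuchsian polyhedra. Prosanov [P2] developed the method in the present setting, and proved uniqueness even for arbitrary convex boundaries. This route needs the Schläfli formula, the Hessian and strict concavity of the functional, and a study of the set of admissible heights and its boundary.

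### What is new

Only the proof is new. It keeps Volkov's extremal problem and adds two arguments which, to my knowledge, have not been used for this theorem.

1. Uniqueness follows by examining one vertex, where the ratio $\sinh h_1/\sinh h_2$ of two height functions is largest.
2. An explicit barrier raises some vertices while fixing the others. No description of the admissible heights is needed.

Both come from tilting the vertical direction in a convex corner (Lemma 1(b),(c)). The proof uses no space of metrics, infinitesimal rigidity theorem, volume, or Hessian.

Several preparatory ideas are borrowed, and are proved here. The monotonicity in Lemma 1(a) goes back to Volkov, and an infinitesimal form appears in [F]. Section 3 adapts the concave functions, gradient estimate and edge flips of [I]; see [FI, P2] for hyperbolic versions.

Beyond textbook geometry, we quote only one standard fact: if $V\ne\emptyset$, then $S$ has a geodesic triangulation with vertex set $V$, for example a Delaunay triangulation [G]. Loops, multiple edges and self-glued triangles are allowed. *Triangulation* always has this meaning below. We assume $V\neq\emptyset$; the trivial case $V=\emptyset$ is treated at the end of Section 4.

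### Notation

We use the hyperboloid model, with form $-x_0^2+x_1^2+x_2^2+x_3^2$, and take the invariant plane to be $\Pi=\{x_3=0\}$. A point of $\mathbb H^3$ is written $(y\cosh h,\sinh h)$, where $y\in\Pi$ is its *projection* and $h$ is its *height*. The metric is
$$\cosh^2h\,dy^2+dh^2 .$$
In the Klein model the projection is the ordinary vertical one. It therefore takes non-vertical geodesic triangles to geodesic triangles.

## 2. Convex corners

Suppose that two non-vertical faces in $\mathbb R^3$ or $\mathbb H^3$ share an edge and project to opposite sides of its projection.

> **(E)** The region below the faces is convex along the edge if and only if the derivative of the height, along a path in the faces crossing the edge, does not jump up.

To see this, fix a point of the edge. Let $N$ be the upward unit vector, and let $\nu_1,\nu_2$ be the unit normals to the edge pointing into the faces. Let $\alpha_i\in(0,\pi)$ be the angle between $\nu_i$ and the component of $-N$ normal to the edge. The dihedral angle below the faces is $\alpha_1+\alpha_2$. It is at most $\pi$ exactly when $\cos\alpha_1+\cos\alpha_2\ge0$, that is, when $\langle\nu_1+\nu_2,N\rangle\le0$. This is (E).

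Fix $\Theta\in(0,2\pi)$. A *profile* is a continuous function $f$ on $\mathbb R/\Theta\mathbb Z$ that satisfies
$$f''+f=0,\qquad f^2+f'^2<1$$
away from finitely many points, at which $f'$ jumps down. Profiles form a convex set containing $0$. Put
$$\omega(f)=\int_0^\Theta L(f,f')\,d\theta,\qquad L(f,p)=\frac{\sqrt{1-f^2-p^2}}{1-f^2}.$$

Each smooth piece of $f$ is the height along a non-vertical great circle of the unit sphere. Hence $f$ is the height along a unit-speed broken geodesic
$$\gamma=\big(\sqrt{1-f^2}\cos\psi,\ \sqrt{1-f^2}\sin\psi,\ f\big),\qquad 0\le\theta\le\Theta,$$
with increasing longitude $\psi$. The condition $|\gamma'|=1$ reads $\psi'=L(f,f')$. So $\omega(f)$ is the total angle of the horizontal projection of the cone over $\gamma$.

**Lemma 1.** *Let $f,f_0,f_1$ be profiles.*

*(a) If $f_0\le f_1$, then $\omega(f_0)\ge\omega(f_1)$. The inequality is strict if $f_0<f_1$ everywhere.*

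*(b) If $\omega(f)=2\pi$, there is a profile $f^+$ with $f^+>f$ everywhere.*

*(c) If $\omega(f)=2\pi$ and $0<\mu<1$, then $\omega(\mu f)<2\pi$.*

*Proof.* (a) On a smooth piece of a profile, $c=\sqrt{1-f^2-f'^2}$ is constant, and
$$L_p=\frac{-f'}{c(1-f^2)},\qquad \frac{d}{d\theta}L_p=\frac{f(1-f^2-2f'^2)}{c(1-f^2)^2}=L_f .$$
Let $f_t=(1-t)f_0+tf_1$, and let $\theta_k$ be the break points of $f_0$ and $f_1$. Integration by parts leaves only boundary terms:
$$\frac{d}{dt}\omega(f_t)=\sum_k (f_1-f_0)(\theta_k)\,\Big[L_p\big(f_t(\theta_k),f_t'(\theta_k-)\big)-L_p\big(f_t(\theta_k),f_t'(\theta_k+)\big)\Big].$$
Since $L$ is strictly concave in $p$, each bracket is at most $0$, and it is negative if $f_t'$ jumps at $\theta_k$. This proves the inequality.

A nonzero profile has a jump, because a nonzero solution of $f''+f=0$ cannot have period $\Theta<2\pi$. If $f_0<f_1$, then $f_t\equiv0$ for at most one $t$, so the inequality is strict.

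(b), (c) Since $\omega(f)=2\pi$, the curve $\gamma$ closes up after one turn about the vertical axis. The cone over it is the graph of a piecewise linear function, which is concave by (E). The region $K$ below this graph is a convex cone with $-N$ in its interior, where $N=(0,0,1)$.

We may tilt the vertical. If $e$ is any unit vector with $-e\in\operatorname{int}K$, then $\partial K$ is also a concave graph over $e^\perp$. So, by (E),
$$\langle\gamma,e\rangle\ \text{ is a profile, and }\ \omega(\langle\gamma,e\rangle)=2\pi. \tag{1}$$

The cone $K$ contains no line. Otherwise it would be a wedge or a half-space, and $\Theta$ would be $2\pi$. Hence the convex hull of the unit vectors of $K$ misses $0$. Its point $n$ nearest to $0$ lies in $K$ and satisfies $\langle x,n\rangle>0$ for all nonzero $x\in K$. In particular, $\langle\gamma,n\rangle>0$ and $\langle N,n\rangle<0$.

For (b), let $e=N+\varepsilon n$ with $\varepsilon>0$ small. Then $-e\in\operatorname{int}K$ and $|e|<1$. By (1) applied to $e/|e|$, the function $f^+=\langle\gamma,e\rangle$ is a profile, and it exceeds $\langle\gamma,N\rangle=f$.

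For (c), choose $s>0$ so that $e=\mu N-sn$ is a unit vector. Then $-e\in\operatorname{int}K$ and $\langle\gamma,e\rangle<\mu f$. By (a) and (1), $\omega(\mu f)<\omega(\langle\gamma,e\rangle)=2\pi$. ∎

## 3. Concave functions on $S$

Geodesics are understood to avoid $V$, except at their ends.

> **(F)** Only finitely many geodesics of length at most $R$ join a given point of $S$ to $V$.

Indeed, fix a triangulation. Cover $S$ by finitely many small discs, each either centred at a vertex or meeting the edges in at most one chord. A geodesic inside such a disc crosses boundedly many edges, since it turns through less than $\pi$ about a vertex. By the Lebesgue number lemma, a geodesic of length at most $R$ also crosses boundedly many edges. Unfolding shows that it is determined by the strip of triangles it crosses and the positions of its ends in that strip. This proves (F).

Call a function $w$ on a region of $\mathbb H^2\subset\mathbb R^{2,1}$ *linear*, or *concave*, if its homogeneous extension of degree one is linear, or locally concave. Equivalently, $w/x_0$ is affine, or locally concave, in Klein coordinates. These notions are invariant under isometries. A function on $S$ is *concave* if it is continuous on $S$ and concave in the charts of $S\setminus V$.

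Sums, minima and positive multiples of concave functions are concave. So are positive constants, since $1/x_0=\sqrt{1-|k|^2}$ in Klein coordinates $k$. A piecewise linear function is concave exactly when its derivative never jumps up across an edge.

A triangulation $T$ *carries* a function $u$ if $u$ is linear on each triangle of $T$. Any values on $V$ extend uniquely to a function carried by $T$, which is positive if the values are. Ordinary concavity on each triangle gives a comparison principle.

> **(C)** If $u$ is carried by a triangulation, $w$ is concave, and $u\le w$ on $V$, then $u\le w$ on $S$.

Suppose that $T$ carries $u>0$. On an edge of length $l$ with ends $p,q$ and midpoint $m$, we have $u(p)+u(q)=2u(m)\cosh(l/2)$. Hence
$$\cosh(l/2)\le \max_V u\,\big/\min_S u. \tag{2}$$

**Definition.** A *roof* is a positive concave function on $S$ carried by some triangulation.

**Lemma 2.** *Every roof satisfies $|\nabla u|\le u$ on its triangles, and hence $\max u\le e^{\operatorname{diam}S}\min u$. Only finitely many triangulations carry roofs.*

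*Proof.* Take a point inside a triangle. By (F), the geodesics leaving it in all but countably many directions continue forever. Along such a ray, parametrised by arc length, $u(t)/\cosh t$ is a positive concave function of $\tanh t\in[0,1)$. Its initial slope $u'(0)$ is therefore at least $-u(0)$. These directions are dense, so $|\nabla u|\le u$.

Thus $\log u$ is $1$-Lipschitz, which gives the second inequality. The last claim follows from (2) and (F). ∎

**Lemma 3.** *Every positive concave function $w$ agrees on $V$ with a roof.*

*Proof.* Let $w_T$ be the function carried by $T$ that equals $w$ on $V$. Fix a triangulation $T_0$. By (2) and (F), only finitely many $T$ satisfy $w_T\ge w_{T_0}$. Choose one for which $u=w_T$ is maximal in the pointwise order. We show that $u$ is concave.

At a vertex $p$, let $D(\theta)$ be the derivative of $u$ in the direction $\theta\in\mathbb R/\Theta_p\mathbb Z$. Then
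$$D(\theta)+D(\theta+\pi)\le0. \tag{3}$$
To prove this, unfold a small sector from $\theta$ to $\theta+\pi$, which may wrap around $p$, onto a half-disc. The function $w$ is concave inside the half-disc, and by continuity also on its diameter. By (C) we have $u\le w$, with equality at the centre. This gives (3).

Suppose that $u$ is not concave across an edge $E$.

First, the triangles on the two sides of $E$ are distinct. Otherwise, by orientability, $E$ is formed by gluing the equal sides of an isosceles triangle around its apex $p$, and $\Theta_p<\pi$. The two base corners are the same point of $S$. By symmetry, $D(\theta)=c\cos\theta$ for $|\theta|\le\Theta_p/2$, with $\theta$ measured from the axis of the triangle. The jump of $D'$ across $E$ is $2c\sin(\Theta_p/2)$, so $c>0$. Then $D>0$ in every direction, contrary to (3).

Unfold the two triangles to a quadrilateral $Q$. On it, $u=\max(\ell_1,\ell_2)$ for two distinct linear functions that agree on $E$. Suppose that $Q$ has an angle of at least $\pi$ at an end of $E$. This angle contains two opposite directions $\pm\xi$ transverse to $E$. The derivatives of $u$ in these directions have sum $|d(\ell_1-\ell_2)(\xi)|>0$, again contrary to (3).

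So all angles of $Q$ are less than $\pi$, and replacing $E$ by the other diagonal gives a triangulation $T'$. We have $w_{T'}\ge\ell_1,\ell_2$ at the corners of $Q$, hence throughout $Q$. Thus $w_{T'}\ge u$. The two functions differ, since only $u$ has a crease along $E$. This contradicts maximality. ∎

## 4. Polyhedra as roofs

Let $u=\sinh h$ be a roof. Each of its triangles can be placed isometrically in a non-vertical plane of $\mathbb H^3$ so that $x_3=u$. Indeed, put the triangle in a plane $m^\perp$, where $m$ is a unit spacelike vector. On the triangle, $u=\langle\cdot,a\rangle$ with $a\perp m$, and
$$\langle a,a\rangle=|\nabla u|^2-u^2\le0$$
by Lemma 2. The vector $a+\sqrt{1-\langle a,a\rangle}\,m$ is unit spacelike and is not orthogonal to $m$. An isometry sending it to $(0,0,0,1)$ gives the required placement.

Project the placed triangles to $\Pi$ and glue the projections as in $S$. The result is a hyperbolic cone metric on $S$, namely
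$$g_u=\frac{g-dh^2}{\cosh^2h}. \tag{4}$$

In polar coordinates near a vertex $v$,
$$u=u(v)\cosh r+\cosh h(v)\,f_v(\theta)\sinh r, \tag{5}$$
where $f_v(\theta)$ is the derivative of $h$ in the direction $\theta$. The function $f_v$ is a profile, because $u$ is piecewise linear and concave and $|\nabla h|\le\tanh h<1$. Conversely, the right side of (5) is concave near $v$ with any profile in place of $f_v$.

In a placed triangle, $f_v(\theta)$ is the vertical component of the unit vector in the direction $\theta$. The differential of the projection to $\Pi$ is horizontal projection followed by a scaling. So the cone angle of $g_u$ at $v$ is
$$\omega_v(u):=\omega(f_v).$$

For a fixed triangulation, $\omega_v(u)$ depends continuously on $u|_V$. By Lemma 2, the set of all roofs is a finite union of relatively closed sets, one for each triangulation that carries a roof. Hence $\omega_v$ is continuous on the set of roofs, in the uniform topology.

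Call a roof a *solution* if $\omega_v(u)=2\pi$ for all $v\in V$.

**Lemma 4.** *Realisations of $S$, up to isometry of $\mathbb H^3$, correspond bijectively to solutions.*

*Proof. From a solution to a realisation.* If $u$ is a solution, then $(S,g_u)$ is a closed hyperbolic surface without cone points. Choose an isometry $y:(\widetilde S,g_u)\to\Pi$ of its universal cover. Extend the deck group to a group $F$ of height-preserving isometries of $\mathbb H^3$, and put
$$\Phi=(y\cosh h,\ \sinh h):\widetilde S\to\mathbb H^3. \tag{6}$$
On each triangle, $\Phi$ agrees with the placement above, up to a height-preserving isometry. Its image $P$ is therefore an $F$-invariant, locally finite polyhedral graph over $\Pi$, and $P/F$ is isometric to $(S,g)$.

In the Klein model, $P$ is the graph of a piecewise affine function on a disc. By (E), this function is concave on segments that avoid the vertices, and by continuity on all segments. So the region below $P$ is convex, and we have a realisation. Another choice of $y$ changes it by an isometry of $\mathbb H^3$.

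*From a realisation to a solution.* Let $(P,F)$ be a realisation with invariant plane $\Pi$, and let $C$ be the convex set that $P$ bounds. Every $F$-orbit accumulates at every point of the circle at infinity of $\Pi$, so $C\supset\Pi$. If $P$ met $\Pi$, a supporting plane at a common point would have to be $\Pi$. Then $\Pi$ would be a face without boundary, and $P=\Pi$ by connectedness. This is impossible since $V\ne\emptyset$.

So $\Pi\subset\operatorname{int}C$, and after a reflection $P$ lies above $\Pi$. The group $F$ then preserves height. As $P/F$ is compact, $0<a\le x_3\le b$ on $P$ for some constants $a,b$.

Each vertical line meets $\Pi$ at an interior point of $C$. So it meets $P$ at most once, and no face is vertical. The connected set $\{x_3>b\}$ misses $P$. It contains points outside $C$, namely those above a point of $P$, so it lies entirely outside $C$. Therefore every vertical line meets $P$, and $P$ is a graph over $\Pi$.

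No face contains a geodesic ray, because along a ray $x_3=Ae^t+Be^{-t}$ cannot stay in $[a,b]$. So the faces are compact convex polygons, and their corners are exactly the cone points. Dividing the faces of $P/F$ by diagonals gives a triangulation of $S$ that carries $u=x_3$. By (E), $u$ is a roof. By (4), the projection identifies $(S,g_u)$ with $\Pi/F$. Hence $u$ is a solution, and $(P,F)$ is recovered from it by (6). ∎

*Remark.* This argument shows that either $P=\Pi$ or $P$ has vertices. So if $V=\emptyset$, then $P=\Pi$, and the theorem is the usual description of a closed hyperbolic surface as $\Pi/F$.

## 5. Proof of the theorem

By Lemma 4, it suffices to show that there is exactly one solution.

### Uniqueness

Let $u_1=\sinh h_1$ and $u_2=\sinh h_2$ be solutions. Let $\lambda$ be the maximum of $u_1/u_2$ on $V$, attained at $v$. By (C), $u_1\le\lambda u_2$ on $S$, with equality at $v$.

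Let $f_1,f_2$ be the profiles of $u_1,u_2$ at $v$. Comparing the expansions (5) gives
$$f_1\coth h_1(v)\le f_2\coth h_2(v).$$
That is, $\mu f_1\le f_2$, where $\mu=\tanh h_2(v)/\tanh h_1(v)$. If $\lambda>1$, then $0<\mu<1$, and Lemma 1(a),(c) give
$$2\pi=\omega(f_2)\le\omega(\mu f_1)<2\pi,$$
a contradiction. So $u_1\le u_2$, and by symmetry $u_1=u_2$.

### Existence

Let $\mathcal R$ be the set of roofs with $\omega_v(u)\le2\pi$ for all $v\in V$.

*The set $\mathcal R$ is nonempty.* Lemma 3, applied to the constant $1$, gives a roof $u$. As $\varepsilon\to0^+$, we have $\omega_v(\varepsilon u)\to\Theta_v<2\pi$. So $\varepsilon u\in\mathcal R$ for small $\varepsilon$.

*The sum $\sum_v u(v)$ attains a maximum on $\mathcal R$.* For $u\in\mathcal R$, the Gauss–Bonnet formula and (4) give
$$4\pi\le-2\pi\chi(S)+\sum_{v}\big(2\pi-\omega_v(u)\big)=\operatorname{Area}(g_u)\le\frac{\operatorname{Area}(g)}{1+(\min u)^2}.$$
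This bounds $\min u$ from above, and Lemma 2 then bounds $\max u$. By the same lemma, a maximising sequence is bounded away from $0$ and has a subsequence carried by one triangulation. A further subsequence converges to a roof $u$, which lies in $\mathcal R$ by continuity of the $\omega_v$.

*The maximiser $u$ is a solution.* Let $W=\{v\in V:\omega_v(u)=2\pi\}$, and suppose that $W\ne V$. We raise the vertices outside $W$ and keep those in $W$ fixed.

Choose small disjoint closed discs $B_v$ about the points $v\in W$. On $B_v$, define $u_v^+$ by (5), with $f_v$ replaced by the larger profile $f_v^+$ of Lemma 1(b). This function is concave, equals $u$ at $v$, and exceeds $u$ elsewhere in $B_v$. For small $t>0$ we have $u_v^+>u+t$ near each $\partial B_v$. Therefore
$$w_t=\begin{cases}\min(u+t,\ u_v^+)&\text{on }B_v,\ v\in W,\\ u+t&\text{elsewhere}\end{cases}$$
is positive and concave. Lemma 3 gives a roof $u_t$ with
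$$u_t=u\ \text{ on }W,\qquad u_t=u+t\ \text{ on }V\setminus W.$$
By (C), $u\le u_t\le u+t$ on $S$.

At $v\in W$ we have $u_t(v)=u(v)$, so by (5) the profile of $u_t$ is at least that of $u$. Lemma 1(a) gives $\omega_v(u_t)\le2\pi$. At $v\notin W$, continuity gives $\omega_v(u_t)<2\pi$ for small $t$.

Thus $u_t\in\mathcal R$ for small $t>0$, and its sum over $V$ exceeds that of $u$. This contradicts maximality. Hence $W=V$, and $u$ is a solution. ∎
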